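\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\pa}{\partial}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks

\title{A short proof of local well-posedness for an inviscid\\ zero-Mach number system in general Besov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\subsubsection*{Abstract}
{\small Fanelli and Liao showed that the zero-Mach number system for an inviscid, heat-conducting gas is locally well-posed in every Besov space $B^s_{p,r}(\R^d)$, $2\le p\le4$, which consists of Lipschitz functions. We give a simpler proof of their theorem. It covers large data, the critical index and the case $r=\infty$, with a time of existence controlled by the size of the data.

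Existence follows from one a priori bound, a time-delayed approximation and compactness. Uniqueness follows from an $L^2$ energy inequality. The proof needs no paraproducts, no splitting of the density and no Besov estimates for differences.}

\medbreak
\noindent\textbf{Keywords.} {\small Zero-Mach number system; well-posedness; Besov spaces; Chemin-Lerner spaces; delayed approximation.}

\medbreak
\noindent\textbf{Mathematics Subject Classification (2020).} {\small Primary: 35Q35. Secondary: 76N10, 35B65.}

\section{Introduction}

When the Mach number tends to zero, an ideal gas with heat conduction and without viscosity is governed by
\begin{equation}\label{eq:orig}
\left\{\begin{array}{l}
\pa_t\rho+\dv(\rho v)=0,\\
\pa_t(\rho v)+\dv(\rho v\otimes v)+\nabla\Pi=0,\\
\dv(v+\kappa\rho^{-1}\nabla\rho)=0.
\end{array}\right.
\end{equation}
Here $x\in\R^d$ with $d\ge2$, and $\rho$, $v$, $\Pi$ are the density, the velocity and the pressure. The coefficient $\kappa=\kappa(\rho)$ is a fixed smooth positive function on $(0,\infty)$. The limit was justified by Alazard \cite{A}. The same equations describe a mixture of two incompressible fluids obeying Fick's law, for which Beir\~ao da Veiga, Serapioni and Valli \cite{BSV} constructed classical solutions in bounded domains.

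As in \cite{FL}, set $\lambda=\rho^{-1}$ and define $a(\rho)$, $b(\rho)$ by $a'=\kappa$, $b'=-\lambda\kappa$, $a(1)=b(1)=0$. In the unknowns $u=v-\nabla b$ and $\pi=\Pi-\pa_ta$, System \eqref{eq:orig} reads
\begin{equation}\label{system}
\left\{\begin{array}{l}
\pa_t\rho+u\cdot\nabla\rho-\dv(\kappa\nabla\rho)=0,\\
\pa_tu+v\cdot\nabla u+\lambda\nabla\pi=h,\\
\dv u=0,
\end{array}\right.
\end{equation}
where $v=u+\nabla b$ and
\begin{equation}\label{h}
h=\lambda\dv(v\otimes\nabla a)=\lambda\bigl(\Delta b\,\nabla a+(v\cdot\nabla)\nabla a\bigr).
\end{equation}

For $\kappa\equiv0$ these are the density-dependent Euler equations, which were solved in Besov spaces by Danchin \cite{D} and by Danchin and Fanelli \cite{DF}. For $\kappa>0$, the source $h$ contains two derivatives of $\rho$ and uses up all the parabolic smoothing. Fanelli and Liao \cite{FL} proved local well-posedness in $B^s_{p,r}$ for $2\le p\le4$, and in \cite{FL2} they treated $p=\infty$ for finite-energy data.

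The proof in \cite{FL} rests on refined commutator estimates, derived from Bony's decomposition. The density is split into a free heat flow and a small remainder. An iteration is then shown to converge in $B^{d/p}_{p,1}$, which requires linear estimates at a second level of regularity.

\medbreak
We replace this argument by three observations.
\begin{itemize}
\item All coefficients are smooth functions of $z=(\rho-1,\nabla\rho,u)$, and $z$ is bounded and belongs to $\wt L^2_T(B^s_{p,r})$. One elementary commutator estimate in this norm serves for both evolution equations, and every term to be absorbed carries a factor $\sqrt T$. The source $h$ only has to be bounded, not small.
\item If the coefficients are evaluated at a slightly earlier time, the system is solved in finitely many linear steps. The a priori bound and compactness then give existence, with no estimate of differences.
\item For $p\le4$ the nonlinear terms are square integrable. Two solutions with the same data therefore differ by a finite-energy function, although each may have infinite energy.
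\end{itemize}

Several ingredients are borrowed. The $L^2$ control of the pressure for $p\le4$, and the device of relaxing the constraint $\dv u=0$ and recovering it afterwards, are used in \cite{D,DF}. Proposition \ref{p:pressure} follows the pressure argument of \cite{DF}, where it is also noted that $\pa_tu$ may lie in $L^2$ when $u$ does not. Proposition \ref{p:lin} uses the standard dyadic energy method, with an inequality due to Danchin and Planchon (see \cite{P} and \cite[Appendix]{D}). Energy estimates for \eqref{system} with $L^2$ data appear in \cite{FL2}. The delay is Tonelli's method for ordinary differential equations, which in fluid mechanics is familiar from \cite{CKN}. Of the literature, the proof quotes only classical facts, which are stated where they are needed.

\medbreak
Section \ref{s:result} contains the statement, Section \ref{s:tools} the tools from Fourier analysis, and Section \ref{s:proof} the proof.

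\section{Main result}\label{s:result}

Throughout, $r\in[1,\infty]$ and
\begin{equation}\label{index}
2\le p\le4,\qquad\text{and}\qquad s>1+\frac dp\quad\text{or}\quad s=1+\frac dp,\ r=1.
\end{equation}
We write $\vr=\rho-1$. The following is Theorem 2.1 of \cite{FL}; the spaces are defined in Section \ref{s:tools}.

\begin{thm}\label{th:main}
Assume \eqref{index}, and let the data satisfy
\[
0<\rho_*\le\rho_0\le\rho^*,\qquad \dv u_0=0,\qquad \|\rho_0-1\|_{B^s_{p,r}}+\|u_0\|_{B^s_{p,r}}\le M.
\]
There is a time $T>0$, depending only on $\rho_*,\rho^*,M,d,s,p,r$, such that System \eqref{system} has exactly one solution with these data in the class $E^s_{p,r}(T)$ defined by
\[
\begin{gathered}
\vr\in\wt C_T(B^s_{p,r})\cap\wt L^1_T(B^{s+2}_{p,r}),\qquad \rho_*\le\rho\le\rho^*,\\
u\in\wt C_T(B^s_{p,r}),\qquad \nabla\pi\in\wt L^1_T(B^s_{p,r})\cap L^1_T(L^2).
\end{gathered}
\]
If $r=\infty$, continuity in time is meant in the weak-$*$ sense.
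\end{thm}

\begin{rem}
The construction in \cite{FL} chooses $T$ so that $e^{t\Delta}\vr_0$ is small in $\wt L^1_T(B^{s+2}_{p,r})$. Such a time depends on the frequency distribution of $\vr_0$, and it need not exist when $r=\infty$. No such smallness is used below.
\end{rem}

Since $\rho_0-1\in L^p$, we have $\rho_*\le1\le\rho^*$. We set $\kappa_*=\min_{[\rho_*,\rho^*]}\kappa>0$. Unless otherwise stated, $C$ and $c$ are positive constants depending only on $d,s,p,r,\rho_*,\rho^*$ and the fixed function $\kappa$. Constants $C_A$ may also depend on $M$ and on a parameter $A$. None of them depends on $T\le1$.

\section{Tools from Fourier analysis}\label{s:tools}

Let $\chi$ be smooth, radial, supported in $B(0,4/3)$ and equal to $1$ on $B(0,3/4)$. Put $S_j=\chi(2^{-j}D)$ for $j\ge0$, $S_j=0$ for $j<0$, and $\Delta_j=S_{j+1}-S_j$. The Besov and Chemin-Lerner \cite{CL} norms are
\[
\|f\|_{B^\sigma_{p,r}}=\bigl\|\bigl(2^{j\sigma}\|\Delta_jf\|_{L^p}\bigr)_{j\ge-1}\bigr\|_{\ell^r},\qquad
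\|f\|_{q,\sigma}=\bigl\|\bigl(2^{j\sigma}\|\Delta_jf\|_{L^q_T(L^p)}\bigr)_{j\ge-1}\bigr\|_{\ell^r}.
\]
The second one defines $\wt L^q_T(B^\sigma_{p,r})$, and $\wt C_T(B^\sigma_{p,r})=\wt L^\infty_T(B^\sigma_{p,r})\cap C([0,T];B^\sigma_{p,r})$.

We use Bernstein's inequalities \cite[Chap.~2]{BCD} in the form
\[
\|\nabla^k\Delta_jf\|_{L^m}\le C2^{j(k+d/l-d/m)}\|\Delta_jf\|_{L^l}\qquad(1\le l\le m\le\infty),
\]
and, for $j\ge0$,
\[
\|\Delta_jf\|_{L^p}\le C2^{-jk}\|\nabla^k\Delta_jf\|_{L^p},\qquad
\|\nabla\Delta^{-1}\Delta_jf\|_{L^p}\le C2^{-j}\|\Delta_jf\|_{L^p}.
\]
In particular $\|\nabla f\|_{q,\sigma-1}\le C\|f\|_{q,\sigma}$. Moreover,
\begin{align}
&\|f\|_{L^q_T(L^m)}\le C\|f\|_{q,s-1}\qquad\text{for } p\le m\le\infty,\label{embed}\\
&\|f\|_{2,s}\le\sqrt T\,\|f\|_{\infty,s},\qquad \|f\|_{2,s+1}\le\|f\|_{\infty,s}+\|f\|_{1,s+2},\label{time}\\
&\|f\|_{q,s-1}\le\eps\|f\|_{q,s}+C_\eps\|f\|_{L^q_T(L^2)}\qquad\text{for all }\eps>0.\label{interp}
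\end{align}
For \eqref{embed}, sum Bernstein's inequality over $j$ and use \eqref{index}. For \eqref{time}, apply H\"older's inequality in time to each block. For \eqref{interp}, bound the blocks with $2^{-j}\le\eps$ by the first term, and the finitely many others by the second, using $p\ge2$.

The next lemma contains all the nonlinear estimates we need. They are of a classical type (compare \cite[Chap.~2]{BCD}), and each follows from cutting the functions at a single frequency.

\begin{lemma}\label{l:nonlin}
Let $\sigma\in\{s-1,s\}$ and $\frac1q=\frac1{q_1}+\frac1{q_2}=\frac1{q_3}+\frac1{q_4}$. Then
\begin{gather}
\|fg\|_{q,\sigma}\le C\bigl(\|f\|_{L^{q_1}_T(L^\infty)}\|g\|_{q_2,\sigma}+\|f\|_{q_3,\sigma}\|g\|_{L^{q_4}_T(L^\infty)}\bigr),\label{prod}\\
\bigl\|\bigl(2^{js}\|[\Delta_j,f]\nabla g\|_{L^1_T(L^p)}\bigr)_j\bigr\|_{\ell^r}\le C\|f\|_{2,s}\|g\|_{2,s}.\label{comm}
\end{gather}
If $\Phi$ is smooth, $\Phi(0)=0$, and $z$ is a bounded vector-valued function, then
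\begin{equation}\label{comp}
\|\Phi(z)\|_{q,\sigma}\le C\bigl(\Phi,\|z\|_{L^\infty_T(L^\infty)}\bigr)\,\|z\|_{q,\sigma}.
\end{equation}
\end{lemma}

By \eqref{embed}, Inequality \eqref{prod} implies $\|fg\|_{q,\sigma}\le C\|f\|_{q_1,\sigma}\|g\|_{q_2,\sigma}$.

\begin{proof}
For given $j$, write $f^\flat=S_{j-2}f$ and $f^\sharp=f-f^\flat=\sum_{k\ge j-2}\Delta_kf$. As $\sigma>0$, Young's inequality for sequences gives
\begin{equation}\label{tail}
\bigl\|\bigl(2^{j\sigma}\|f^\sharp\|_{L^q_T(L^p)}\bigr)_j\bigr\|_{\ell^r}\le C\|f\|_{q,\sigma}.
\end{equation}
The functions $f^\flat g^\flat$, $f^\flat\nabla g^\flat$ and $\nabla g^\flat$ are zero if $j\le1$, and in any case have spectrum in $\{|\xi|\le\frac23\,2^j\}$. So $\Delta_j$ annihilates them, and
\[
\Delta_j(fg)=\Delta_j(fg^\sharp+f^\sharp g^\flat),\qquad
[\Delta_j,f]\nabla g=[\Delta_j,f]\nabla g^\sharp+\Delta_j(f^\sharp\nabla g^\flat).
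\]
The first identity and \eqref{tail} give \eqref{prod}.

Let $K_j$ be the kernel of $\Delta_j$. Integrating by parts as in Friedrichs' lemma,
\[
[\Delta_j,f]\nabla g^\sharp(x)=\int\Bigl(\bigl(f(y)-f(x)\bigr)\nabla K_j(x-y)-K_j(x-y)\nabla f(y)\Bigr)g^\sharp(y)\,dy.
\]
The functions $|x|\,|\nabla K_j|$ and $K_j$ are bounded in $L^1$ uniformly in $j$. Hence
\[
\|[\Delta_j,f]\nabla g\|_{L^p}\le C\bigl(\|\nabla f\|_{L^\infty}\|g^\sharp\|_{L^p}+\|f^\sharp\|_{L^p}\|\nabla g\|_{L^\infty}\bigr).
\]
The Cauchy-Schwarz inequality in time, \eqref{tail} and \eqref{embed} now give \eqref{comm}.

Finally, fix an integer $N>s$. The chain rule and the Gagliardo-Nirenberg inequalities give Moser's estimate $\|\Phi(y)\|_{W^{N,p}}\le C(\Phi,\|y\|_{L^\infty})\|y\|_{W^{N,p}}$. Applying it to $y=S_jz$, we find
\begin{align*}
\|\Delta_j\Phi(z)\|_{L^p}&\le C\|\Phi(z)-\Phi(S_jz)\|_{L^p}+C2^{-jN}\|\Phi(S_jz)\|_{W^{N,p}}\\
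&\le C\sum_{k}\min\{1,2^{(k-j)N}\}\,\|\Delta_kz\|_{L^p},
\end{align*}
with $C$ as in \eqref{comp}. Take the $L^q_T$ norm and apply Young's inequality, using $0<\sigma<N$.
\end{proof}

\section{Proof of the local well-posedness}\label{s:proof}

We first record the structure of System \eqref{system}. Set
\[
\zeta=(\vr,\nabla\vr),\qquad z=(\zeta,u),\qquad w=u-\kappa'(\rho)\nabla\vr.
\]
The density equation is $\pa_t\vr+w\cdot\nabla\vr-\kappa\Delta\vr=0$. Both $w$ and $v=u-\lambda\kappa\nabla\vr$ are smooth functions of $z$ which vanish at $z=0$. In the last expression of \eqref{h}, the factors $\Delta b$ and $\nabla^2a$ are linear in $\nabla\zeta$, with coefficients smooth in $\zeta$, and they multiply $\lambda\nabla a$ and $\lambda v$. Therefore
\begin{equation}\label{G}
h=G(z)\nabla\zeta,\qquad\text{with $G$ smooth and $G(0)=0$.}
\end{equation}
We take \eqref{G} as the definition of $h$ when $\dv u\ne0$. All densities below take values in $[\rho_*,\rho^*]$, so after a cut-off we may regard these functions of $z$ as smooth on the whole space.

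\subsection{Linearized equations}

Call a function on $[0,T]\times\R^d$ \emph{regular} if it is piecewise continuous in time with values in $H^\infty=\bigcap_kH^k$. Since $p\ge2$, all the norms $\|\cdot\|_{q,\sigma}$ of a regular function are finite. We solve linear equations only in this class, where the following facts are classical.
\begin{itemize}
\item[(L1)] Let $w,\mu,g$ be regular, $f_0\in H^\infty$ and $\nu=\mathrm{const}+\mu$. Assume either $\nu\ge\nu_*>0$, or $\nu\equiv\nu_*=0$. Then
\begin{equation}\label{lin}
\pa_tf+w\cdot\nabla f-\nu\Delta f=g,\qquad f|_{t=0}=f_0
\end{equation}
has a unique solution in $C([0,T];H^\infty)$. If $g=0$, then $\inf f_0\le f\le\sup f_0$.
\item[(L2)] Let $\vr$ and $F$ be regular, with $\rho_*\le\rho\le\rho^*$. At each time,
\begin{equation}\label{ell}
\dv(\lambda\nabla\pi)=\dv F
\end{equation}
has a unique solution $\nabla\pi\in L^2$. It is regular, and $\|\nabla\pi\|_{L^2}\le\rho^*\|F\|_{L^2}$.
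\end{itemize}
The first follows from the energy method and the maximum principle, the second from the Lax-Milgram theorem and elliptic regularity.

\begin{prop}\label{p:lin}
The solution in {\rm(L1)} satisfies
\begin{multline*}
\|f\|_{\infty,s}+\nu_*\|f\|_{1,s+2}\le C\Bigl(\|f_0\|_{B^s_{p,r}}+\|g\|_{1,s}\\
+\bigl(\nu_*T+\sqrt T\,\|w\|_{2,s}\bigr)\|f\|_{\infty,s}+\sqrt T\,\|\mu\|_{\infty,s}\|f\|_{2,s+1}\Bigr).
\end{multline*}
\end{prop}

\begin{proof}
Put $f_j=\Delta_jf$ and $D_j=\int|f_j|^{p-2}|\nabla f_j|^2$. Apply $\Delta_j$ to \eqref{lin}, multiply by $|f_j|^{p-2}f_j$ and integrate by parts. This gives
\[
\frac1p\frac d{dt}\|f_j\|_{L^p}^p+(p-1)\nu_*D_j\le\|R_j\|_{L^p}\|f_j\|_{L^p}^{p-1},
\]
where
\[
R_j=\Delta_jg-[\Delta_j,w]\cdot\nabla f+\tfrac1pf_j\dv w+[\Delta_j,\mu]\Delta f-\nabla\mu\cdot\nabla f_j.
\]
For $j\ge0$ we have $f_j=\dv\psi_j$, with $\psi_j=\nabla\Delta^{-1}f_j$ and $\|\psi_j\|_{L^p}\le C2^{-j}\|f_j\|_{L^p}$. Since $p\ge2$, H\"older's inequality yields
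\[
\|f_j\|_{L^p}^p=-(p-1)\int|f_j|^{p-2}\,\nabla f_j\cdot\psi_j\le C2^{-j}D_j^{1/2}\|f_j\|_{L^p}^{p/2},
\]
that is, $D_j\ge c\,4^j\|f_j\|_{L^p}^p$. Dividing by $\|f_j\|_{L^p}^{p-1}$ and integrating in time, we obtain
\[
\|f_j\|_{L^\infty_T(L^p)}+\nu_*4^j\|f_j\|_{L^1_T(L^p)}\le C\bigl(\|\Delta_jf_0\|_{L^p}+\|R_j\|_{L^1_T(L^p)}\bigr).
\]
For $j=-1$ we discard $D_j$, and the same bound holds with $\nu_*T\|f_{-1}\|_{L^\infty_T(L^p)}$ added on the right. Now multiply by $2^{js}$ and take the $\ell^r$ norm. By \eqref{comm} and \eqref{embed}, the contribution of $R_j$ is at most
\[
C\bigl(\|g\|_{1,s}+\|w\|_{2,s}\|f\|_{2,s}+\|\mu\|_{2,s}\|\nabla f\|_{2,s}\bigr),
\]
and \eqref{time} completes the proof.
\end{proof}

\begin{prop}\label{p:pressure}
If $\|\vr\|_{\infty,s}\le A$, the solution in {\rm(L2)} satisfies
\[
\|\nabla\pi\|_{1,s}+\|\lambda\nabla\pi\|_{1,s}\le C_A\bigl(\|F\|_{L^1_T(L^2)}+\|\dv F\|_{1,s-1}\bigr).
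\]
\end{prop}

\begin{proof}
By \eqref{comp}, $\log\rho$ and $\lambda-1$ are bounded by $C_A$ in the norm $\|\cdot\|_{\infty,s}$. Equation \eqref{ell} can be written $\Delta\pi=\rho\dv F+\nabla\log\rho\cdot\nabla\pi$. So Bernstein's inequalities and \eqref{prod} give
\begin{align*}
\|\nabla\pi\|_{1,s}&\le C\bigl(\|\nabla\pi\|_{L^1_T(L^2)}+\|\Delta\pi\|_{1,s-1}\bigr)\\
&\le C_A\bigl(\|\nabla\pi\|_{L^1_T(L^2)}+\|\dv F\|_{1,s-1}+\|\nabla\pi\|_{1,s-1}\bigr).
\end{align*}
Absorb the last term by \eqref{interp}, and use $\|\nabla\pi\|_{L^2}\le\rho^*\|F\|_{L^2}$. The bound for $\lambda\nabla\pi$ then follows from \eqref{prod}.
\end{proof}

\subsection{Proof of the existence}

Let $\eta_n$ be a standard nonnegative mollifier. Let $\phi\in C_c^\infty$ satisfy $0\le\phi\le1$ and $\phi=1$ near the origin, and set
\[
(\vr_0^n,u_0^n)=\phi(\cdot/n)\,\bigl(\eta_n*(\vr_0,u_0)\bigr).
\]
These functions belong to $C_c^\infty$ and converge locally uniformly to $(\vr_0,u_0)$, and $\rho_*\le1+\vr_0^n\le\rho^*$. Both operations are bounded on every $W^{k,p}$ uniformly in $n$, hence on $B^s_{p,r}$ by real interpolation. Thus $\|(\vr_0^n,u_0^n)\|_{B^s_{p,r}}\le CM$.

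\subsubsection{Step 1 -- The a priori bound}

For $A>0$ and $0<T\le1$, let $\mathcal B$ be the set of regular pairs $(\vr,u)$ such that $\rho_*\le1+\vr\le\rho^*$ and
\[
\mathcal N(\vr,u):=\|\vr\|_{\infty,s}+\|\vr\|_{1,s+2}+\|u\|_{\infty,s-1}+\|u\|_{2,s}\le A.
\]
We do not require $\dv u=0$. Given $(\bar\vr,\bar u)\in\mathcal B$, we mark with a bar every quantity computed from this pair. Using (L1) and (L2), define $(\vr,u)=\Gamma_n(\bar\vr,\bar u)$ and $\nabla\pi$ by
\begin{equation}\label{scheme}
\left\{\begin{array}{l}
\pa_t\vr+\bar w\cdot\nabla\vr-\bar\kappa\Delta\vr=0,\\[.3ex]
\dv(\bar\lambda\nabla\pi)=\dv\bar F,\qquad \bar F:=\bar h-\bar v\cdot\nabla\bar u+\bar v\dv\bar u,\\[.3ex]
\pa_tu+\bar v\cdot\nabla u=\bar h-\bar\lambda\nabla\pi,\\[.3ex]
(\vr,u)|_{t=0}=(\vr^n_0,u^n_0).
\end{array}\right.
\end{equation}
The term $\bar v\dv\bar u$ cancels the second derivatives of $\bar u$ in $\dv\bar F$:
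\begin{equation}\label{divF}
\dv\bar F=\dv\bar h-\sum_{i,k}\pa_i\bar v_k\,\pa_k\bar u_i+\dv\bar v\,\dv\bar u.
\end{equation}

\begin{prop}\label{p:ball}
There are $A$ and $T$, depending only on $\rho_*,\rho^*,M,d,s,p,r$, such that every $\Gamma_n$ maps $\mathcal B$ into itself. Moreover, the solution of \eqref{scheme} satisfies
\begin{equation}\label{extra}
\|u\|_{\infty,s}+\|\nabla\pi\|_{1,s}+\|\pa_t\vr\|_{L^2_T(L^p)}+\|(\pa_tu,\nabla\pi)\|_{L^2_T(L^2)}\le C_A.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{time}, $\|\bar z\|_{\infty,s-1}+\|\bar z\|_{2,s}\le CA$. As $p\le4$, \eqref{embed} and \eqref{comp} then give
\begin{gather}
\|\bar z\|_{L^\infty_T(L^4\cap L^\infty)}+\|\nabla\bar z\|_{L^2_T(L^4\cap L^\infty)}\le CA,\label{z}\\
\|(\bar v,\bar w,G(\bar z))\|_{2,s}+\|\bar\kappa-\kappa(1)\|_{\infty,s}\le C_A.\notag
\end{gather}

\emph{The density.} By (L1), $\rho_*\le1+\vr\le\rho^*$. Let $Y=\|\vr\|_{\infty,s}+\|\vr\|_{1,s+2}$. Proposition \ref{p:lin} with $\nu_*=\kappa_*$, together with \eqref{time}, gives $Y\le CM+C_A\sqrt T\,Y$. If $T$ is small in terms of $A$, we get
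\begin{equation}\label{Y}
Y\le 2CM,
\end{equation}
where $C$ does not depend on $A$. The bound for $\pa_t\vr$ follows from the equation, \eqref{embed} and \eqref{time}.

\emph{The source and the pressure.} By \eqref{G} and \eqref{prod},
\[
\|\bar h\|_{1,s}\le C\bigl(\|G(\bar z)\|_{L^\infty_T(L^\infty)}\|\bar\vr\|_{1,s+2}+\|G(\bar z)\|_{2,s}\|\nabla\bar\zeta\|_{L^2_T(L^\infty)}\bigr)\le C_A.
\]
Hence, by \eqref{divF} and \eqref{prod},
\[
\|\dv\bar F\|_{1,s-1}\le C\bigl(\|\bar h\|_{1,s}+\|\bar v\|_{2,s}\|\bar u\|_{2,s}\bigr)\le C_A.
\]
Also $|\bar h|+|\bar F|\le C_A|\bar z|\,|\nabla\bar z|$, so \eqref{z} bounds $\bar h$ and $\bar F$ in $L^2_T(L^2)$. Now (L2) and Proposition \ref{p:pressure} give
\[
\|\nabla\pi\|_{L^2_T(L^2)}+\|\nabla\pi\|_{1,s}+\|\bar\lambda\nabla\pi\|_{1,s}\le C_A.
\]

\emph{The velocity.} Apply Proposition \ref{p:lin} with $\nu\equiv0$ to each component of $u$. We find $\|u\|_{\infty,s}\le C_A+C_A\sqrt T\,\|u\|_{\infty,s}$, so $\|u\|_{\infty,s}\le C_A$ for small $T$. Since $\bar v$ and $\nabla u$ are bounded in $L^\infty_T(L^4)$, the equation gives $\|\pa_tu\|_{L^2_T(L^2)}\le C_A$. This proves \eqref{extra}.

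\emph{Choice of $A$ and $T$.} By \eqref{extra},
\[
\|u\|_{2,s}+\|u-u^n_0\|_{L^\infty_T(L^2)}\le C_A\sqrt T.
\]
Applying \eqref{interp} to $u-u_0^n$, we deduce $\|u\|_{\infty,s-1}\le CM+\eps C_A+C_\eps C_A\sqrt T$. Together with \eqref{Y}, this gives
\[
\mathcal N(\vr,u)\le C_*M+\eps\,C_A+C_\eps C_A\sqrt T,
\]
with $C_*$ independent of $A$. Take $A=C_*M+1$, then $\eps$ small, and finally $T$ small.
\end{proof}

\subsubsection{Step 2 -- The approximate solutions}

Fix $A$ and $T$ as above. Let $\tau_nf(t)=f(t-T/n)$ for $t\ge T/n$, and $\tau_nf(t)=0$ for $t<T/n$. The delay $\tau_n$ increases none of the norms in $\mathcal N$, and $\rho_*\le1\le\rho^*$. So $\tau_n$ maps $\mathcal B$ into itself, and so does $\Psi=\Gamma_n\circ\tau_n$.

If two elements of $\mathcal B$ agree on $[0,t)$, with $t\ge0$, then their images under $\Psi$ agree on $[0,t+T/n]\cap[0,T]$, by uniqueness in (L1) and (L2). Hence the $n$-th iterate of $\Psi$ is constant on $\mathcal B$, which contains $0$. Its value $(\vr^n,u^n)$ is a fixed point of $\Psi$.

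We have thus found $(\vr^n,u^n)\in\mathcal B$ and $\nabla\pi^n$ which satisfy \eqref{extra} and solve \eqref{scheme} with $(\bar\vr,\bar u)=\tau_n(\vr^n,u^n)$.

\subsubsection{Step 3 -- Passage to the limit}

Let $\Omega$ be any ball. The sequence $z^n=(\vr^n,\nabla\vr^n,u^n)$ is uniformly bounded, and it is bounded in $L^2_T(H^1(\Omega))$. By \eqref{extra}, $\pa_tz^n$ is bounded in $L^2_T(H^{-1}(\Omega))$. By the Aubin-Lions lemma \cite{S}, these two bounds imply relative compactness in $L^2((0,T)\times\Omega)$. Along a subsequence, and for all $\Omega$, we therefore have
\[
z^n\to z=(\vr,\nabla\vr,u),\qquad \nabla z^n\rightharpoonup\nabla z,\qquad\nabla\pi^n\rightharpoonup\nabla\pi\qquad\text{in }L^2((0,T)\times\Omega).
\]
Here we used that a weak limit of gradients is a gradient. Translations are continuous in $L^2$, so also $\tau_nz^n\to z$ and $\nabla\tau_nz^n\rightharpoonup\nabla z$. Moreover $(\vr^n,u^n)$ converges weakly in $H^1(0,T;L^2(\Omega))$, so the limit takes the data $(\vr_0,u_0)$.

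Every nonlinear term in \eqref{scheme} is a sum of products of two factors. One is a smooth function of $\tau_nz^n$, and converges strongly. The other is a component of $\nabla z^n$, $\nabla\tau_nz^n$ or $\nabla\pi^n$, and converges weakly. Hence the limit solves the equations in \eqref{scheme} with the bars removed.

Each dyadic block converges in the sense of distributions. By weak lower semicontinuity of Lebesgue norms and Fatou's lemma in $j$, the limit satisfies $\mathcal N(\vr,u)\le A$ and \eqref{extra}. It also satisfies $\rho_*\le\rho\le\rho^*$.

Next we recover the constraint. The second and third equations in \eqref{scheme} show that $\theta=\dv u$ solves
\[
\pa_t\theta=\dv(h-v\cdot\nabla u-F)=-\dv(v\theta),\qquad\theta|_{t=0}=0.
\]
Here $\theta$ is bounded and $v\in L^1_T(W^{1,\infty})$. For such a field, bounded distributional solutions of the continuity equation are unique (see e.g.\ \cite{DL}). So $\theta=0$, and $(\rho,u,\nabla\pi)$ solves System \eqref{system}.

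It remains to check continuity in time. By \eqref{extra} and Bernstein's inequalities, each $\Delta_j(\vr,u)$ belongs to $C([0,T];L^p)$. If $r<\infty$, the bound on $\|(\vr,u)\|_{\infty,s}$ makes the series $\sum_j\Delta_j(\vr,u)$ converge in $B^s_{p,r}$ uniformly in time, so its sum is continuous. If $r=\infty$, the series converges uniformly in $L^p$. Then $(\vr,u)$ is continuous in $L^p$ and bounded in $B^s_{p,\infty}$, hence weak-$*$ continuous in $B^s_{p,\infty}$. The solution therefore belongs to $E^s_{p,r}(T)$.

\subsection{Proof of the uniqueness}

Consider two solutions in $E^s_{p,r}(T)$ with the same data, labelled $i=1,2$, and write $\delta f=f_1-f_2$. Constants may now depend on the two solutions. By \eqref{embed} and \eqref{time},
\[
z_i\in L^\infty_T(L^4\cap L^\infty),\qquad\nabla z_i\in L^2_T(L^4\cap L^\infty),\qquad\nabla\pi_i\in L^1_T(L^2\cap L^\infty).
\]

We first show that the difference has finite energy. The equations give
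\[
\bigl|\pa_t\vr_i-\kappa(1)\Delta\vr_i\bigr|+\bigl|\pa_tu_i+\lambda_i\nabla\pi_i\bigr|\le C|z_i|\,|\nabla z_i|\in L^2_T(L^2).
\]
Since $\delta u(0)=0$, we get $\delta u\in W^{1,1}(0,T;L^2)$. Likewise, $\delta\vr$ is a bounded solution of a heat equation with zero datum and source in $L^2_T(L^2)$. It is thus given by Duhamel's formula, and belongs to $H^1(0,T;L^2)\cap L^2_T(H^2)$. This regularity justifies the computations below.

Subtracting the equations, we obtain
\[
\pa_t\delta\vr-\kappa_1\Delta\delta\vr=f,\qquad
\pa_t\delta u+v_1\cdot\nabla\delta u+\lambda_1\nabla\delta\pi=g,
\]
where
\begin{align*}
f&=\delta\kappa\,\Delta\vr_2-\delta(w\cdot\nabla\vr),\\
g&=G(z_1)\nabla\delta\zeta+\bigl(G(z_1)-G(z_2)\bigr)\nabla\zeta_2-\delta v\cdot\nabla u_2-\delta\lambda\,\nabla\pi_2.
\end{align*}
Set $\gamma(t)=1+\|\nabla z_2(t)\|_{L^\infty}+\|\nabla\pi_2(t)\|_{L^\infty}^{1/2}$, which belongs to $L^2(0,T)$. The mean value theorem gives
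\[
|f|\le C\gamma|\delta z|,\qquad |g|\le C|\nabla^2\delta\vr|+C\gamma^2|\delta z|.
\]

Test the first equation with $\delta\vr-\Delta\delta\vr$ and the second with $\rho_1\delta u$. The pressure drops out, because $\nabla\delta\pi\in L^2$ and $\delta u$ is a divergence-free field in $L^2$. The transport term combines with the time derivative, because $\pa_t\rho_1+\dv(\rho_1v_1)=0$. Define
\[
\mathcal E=\|\delta\vr\|_{H^1}^2+\int\rho_1|\delta u|^2,
\]
which is comparable to $\|\delta z\|_{L^2}^2$. Since $\|\nabla^2\delta\vr\|_{L^2}=\|\Delta\delta\vr\|_{L^2}$, we arrive at
\[
\frac12\,\mathcal E'+\kappa_*\|\Delta\delta\vr\|_{L^2}^2\le C\gamma\,\mathcal E^{1/2}\|\Delta\delta\vr\|_{L^2}+C\gamma^2\mathcal E.
\]
Young's inequality gives $\mathcal E'\le C\gamma^2\mathcal E$. As $\mathcal E(0)=0$, Gronwall's lemma yields $\delta\vr=0$ and $\delta u=0$. The velocity equation then gives $\nabla\delta\pi=0$. This completes the proof of Theorem \ref{th:main}.\qed

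\begin{thebibliography}{99}\small

\bibitem{A} T. Alazard, \emph{Low Mach number limit of the full Navier-Stokes equations}, Arch. Ration. Mech. Anal. 180 (2006), 1--73.

\bibitem{BCD} H. Bahouri, J.-Y. Chemin, R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Grundlehren Math. Wiss. 343, Springer, 2011.

\bibitem{BSV} H. Beir\~ao da Veiga, R. Serapioni, A. Valli, \emph{On the motion of nonhomogeneous fluids in the presence of diffusion}, J. Math. Anal. Appl. 85 (1982), 179--191.

\bibitem{CKN} L. Caffarelli, R. Kohn, L. Nirenberg, \emph{Partial regularity of suitable weak solutions of the Navier-Stokes equations}, Comm. Pure Appl. Math. 35 (1982), 771--831.

\bibitem{CL} J.-Y. Chemin, N. Lerner, \emph{Flot de champs de vecteurs non lipschitziens et \'equations de Navier-Stokes}, J. Differential Equations 121 (1995), 314--328.

\bibitem{D} R. Danchin, \emph{On the well-posedness of the incompressible density-dependent Euler equations in the $L^p$ framework}, J. Differential Equations 248 (2010), 2130--2170; arXiv:0907.4060.

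\bibitem{DF} R. Danchin, F. Fanelli, \emph{The well-posedness issue for the density-dependent Euler equations in endpoint Besov spaces}, J. Math. Pures Appl. 96 (2011), 253--278; arXiv:1305.1129.

\bibitem{DL} R. J. DiPerna, P.-L. Lions, \emph{Ordinary differential equations, transport theory and Sobolev spaces}, Invent. Math. 98 (1989), 511--547.

\bibitem{FL} F. Fanelli, X. Liao, \emph{The well-posedness issue for an inviscid zero-Mach number system in general Besov spaces}, Asymptot. Anal. 93 (2015), 115--140; arXiv:1403.0960.

\bibitem{FL2} F. Fanelli, X. Liao, \emph{Analysis of an inviscid zero-Mach number system in endpoint Besov spaces for finite-energy initial data}, J. Differential Equations 259 (2015), 5074--5114; arXiv:1403.0964.

\bibitem{P} F. Planchon, \emph{Sur une in\'egalit\'e de type Poincar\'e}, C. R. Acad. Sci. Paris S\'er. I Math. 330 (2000), 21--23.

\bibitem{S} J. Simon, \emph{Compact sets in the space $L^p(0,T;B)$}, Ann. Mat. Pura Appl. 146 (1987), 65--96.

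\end{thebibliography}

\end{document}
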